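\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spin}{\mathrm{Spin}(7)}
\newcommand{\heat}{\square}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}

\title{Small entropy for the harmonic $\Spin$-flow,\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dwivedi, Loubeau and S\'a Earp that the harmonic flow of $\Spin$-structures on a compact $8$-manifold exists for all time and converges if the initial entropy or the initial torsion is small. Comparing the flow with the linear heat flow of the initial $4$-form produces an explicit barrier, which bounds the torsion both pointwise and in $L^2$ of space-time. The proof needs no monotonicity formula, $\varepsilon$-regularity theorem or blow-up argument, and it shows that the whole flow converges to a torsion-free structure.
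\end{abstract}

\tableofcontents

\section{Introduction}

We revisit the long-time behaviour of the harmonic flow of $\Spin$-structures, introduced by Dwivedi, Loubeau and S\'a Earp in \cite{DLS}. It is the counterpart in dimension $8$ of the isometric flow of $\mathrm{G}_2$-structures \cite{Gri,DGK}, and both belong to the general theory of \cite{LS}. Throughout, $(M^8,g)$ is a compact Riemannian manifold without boundary, $\Phi\in\Omega^4(M)$ is a $\Spin$-structure inducing $g$, and $T=T_\Phi$ is its torsion [\S\ref{sec:equation}].

\begin{definition}[flow and entropy]
The \emph{harmonic $\Spin$-flow} starting at $\Phi_0$ is the maximal smooth solution $\{\Phi(t)\}_{t\in[0,\tau)}$ of
\begin{equation}\label{HF}\tag{HF}
\partial_t\Phi=\Div T\diamond\Phi,\qquad \Phi(0)=\Phi_0 .
\end{equation}
If $p_t(x,y)$ is the heat kernel of $(M,g)$, the \emph{entropy} of $\Phi_0$ at scale $\sigma>0$ is
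\begin{equation}\label{eq:entropy}
\lambda(\Phi_0,\sigma)=\max_{(x,t)\in M\times(0,\sigma]}\ t\int_M p_t(x,y)\,|T_{\Phi_0}|^2(y)\,dy .
\end{equation}
\end{definition}

Our purpose is to give an elementary proof of the main result of \cite{DLS}, their Theorem~C on small torsion and entropy, in the following form.

\begin{thmx}[small entropy or torsion]\label{thm:main}
There are constants $C_k=C_k(M,g)$, $k\geq1$, such that the following hold for all $\Spin$-structures $\Phi_0$ inducing $g$.
\begin{enumerate}
\item[(i)] Given $\varepsilon,\sigma>0$, there is $\lambda_\varepsilon=\lambda_\varepsilon(g,\sigma)>0$ such that $\lambda(\Phi_0,\sigma)<\lambda_\varepsilon$ implies $\tau=\infty$ and
\begin{equation}\label{eq:main}
|T_{\Phi(t)}|<\varepsilon\max\{1,t^{-1/2}\}\quad(t>0),
\qquad
|\nabla^kT_{\Phi(t)}|<C_k\quad(t\geq1,\ k\geq1).
\end{equation}
Moreover, $\Phi(t)$ converges smoothly, as $t\to\infty$, to a torsion-free $\Spin$-structure $\Phi_\infty$ inducing $g$.
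\item[(ii)] Given $\delta>0$, there is $\varepsilon(\delta,g)>0$ such that $|T_{\Phi_0}|<\varepsilon(\delta,g)$ implies all the conclusions of \textup{(i)}, with $\delta$ in place of $\varepsilon$ in \eqref{eq:main}.
\end{enumerate}
\end{thmx}

The statement in \cite{DLS} asks for the torsion to become pointwise small, and for a subsequential limit whose torsion is small, divergence-free and has bounded derivatives. All of this follows from \eqref{eq:main} and $T_{\Phi_\infty}=0$. The other results of that paper, on the parametrisation of isometric structures, solitons and singularities, are neither used nor reproved here.

The original proof adapts the $\mathrm{G}_2$ argument of Dwivedi, Gianniotis and Karigiannis \cite{DGK}. Shi-type estimates, a compactness theorem and an almost monotonicity formula, which rests on Hamilton's matrix Harnack estimate, give $\varepsilon$-regularity by blow-up. An interpolation lemma and a convexity estimate for the energy then give global existence and convergence. Fadel, Loubeau, Moreno and S\'a Earp \cite{FLMS} later treated small torsion for a wide class of structure groups, again through almost monotonicity and $\varepsilon$-regularity, and the class was enlarged in \cite{FL}. The fact that flows with small torsion converge to a \emph{torsion-free} limit is already in \cite{FLMS}. Our contribution is therefore the proof, which runs as follows.

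Rescale $\Phi(t)$ to a $4$-form $u$ of unit length, and let $v$ solve the linear heat equation with the same initial value. Small entropy implies that $|v|$ stays close to $1$ for all time [Lemma~\ref{lem:linear}]. When $1-|v|^2\leq\eta$ with $\eta$ small, the function
\[
h=1-|v|^2-|u-v|^2
\qquad\text{satisfies}\qquad
0\leq h\leq\eta,\qquad(\partial_t-\Delta)h\geq\tfrac12|\nabla u|^2
\]
[Lemma~\ref{lem:barrier}]. The maximum principle turns these inequalities into a pointwise bound on the torsion [Lemma~\ref{lem:gradient}], and integrating them shows that the limit is torsion-free. Besides short-time existence and three algebraic identities, we use only standard facts about linear parabolic equations.

Several ideas come from the theory of harmonic maps. Wang \cite{Wan} showed that the linear heat flow of a map on $\mathbb{R}^n$ with small BMO seminorm stays near the target, and constructed the nonlinear flow around it by a fixed-point argument. Dayaprema \cite{Day} proved the harmonic map analogue of (i) for data which are small in a Morrey norm, using Gaussian bounds and semigroup estimates in Morrey spaces. Neither needs a monotonicity formula; here the barrier $h$ replaces their function space estimates. Dividing the energy density by a barrier is the Bernstein-type device of Cheng \cite{Che} and Choi \cite{Cho}, whose barriers are functions on the target. A probabilistic relative of Lemma~\ref{lem:gradient} is Thalmaier's derivation of gradient bounds from small quadratic variation \cite{Tha}. Finally, the first half of Lemma~\ref{lem:linear} is the Bakry--\'Emery proof of the local Poincar\'e inequality \cite[\S4.7]{BGL}, applied to forms. We know of no earlier use of the function $h$ for this purpose.

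\bigskip
\noindent\textbf{Notation and Conventions.}
Indices refer to an orthonormal frame and are summed when repeated. The squared norm of any tensor, forms included, is the sum of the squares of all its components, and $*$ stands for a linear combination of metric contractions with universal coefficients. We write $\nabla$ for the Levi-Civita connection of $g$, $\mathrm{Rm}$ for its curvature, and
\[
\Delta=\nabla_m\nabla_m,\qquad \heat=\partial_t-\Delta,\qquad P_t=\exp(t\Delta),
\]
on functions and on tensors alike. Every time-dependent tensor $\xi$ satisfies
\begin{equation}\label{eq:norm}
\heat|\xi|^2=2\langle\heat\xi,\xi\rangle-2|\nabla\xi|^2 .
\end{equation}

\section{Preliminaries on the harmonic \texorpdfstring{$\Spin$}{Spin(7)}-flow}

\subsection{The flow as a semilinear heat equation}\label{sec:equation}

The $\Spin$-structures inducing $g$ are the $4$-forms which, at each point, equal the standard Cayley form in some orthonormal frame. Since $\mathrm{O}(8)$ is compact, this condition passes to pointwise limits. A $2$-tensor $A$ acts on a $4$-form $\xi$ by
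\[
(A\diamond\xi)_{ijkl}=A_{ip}\xi_{pjkl}+A_{jp}\xi_{ipkl}+A_{kp}\xi_{ijpl}+A_{lp}\xi_{ijkp},
\]
so that $|A\diamond\xi|\leq4|A||\xi|$. The torsion is a $1$-form $T_m=(T_{m;ab})$ with values in $2$-forms, and $\Div T=\nabla_mT_m$. From $\Spin$-geometry we need only the identities \cite[\S2]{Kar}
\begin{equation}\label{eq:algebra}
|\Phi|^2=336,\qquad
\nabla_m\Phi=T_m\diamond\Phi,\qquad
T_{m;ab}=\tfrac1{96}(\nabla_m\Phi_{ajkl})\Phi_{bjkl}.
\end{equation}
They give
\[
|\nabla\Phi|^2=4\,T_{m;ip}(\nabla_m\Phi_{ijkl})\Phi_{pjkl}=384\,|T|^2,
\qquad
\Delta\Phi=\Div T\diamond\Phi+T_m\diamond\nabla_m\Phi .
\]
Along \eqref{HF}, which preserves the metric, set
\[
u:=\Phi/\sqrt{336},\qquad e:=|\nabla u|^2=\tfrac87|T|^2,
\]
with initial values $u_0$ and $e_0$. Then $\heat u=-T_m\diamond\nabla_mu$ and $T=u*\nabla u$, and therefore
\begin{equation}\label{eq:u}
|u|=1,\qquad \heat u=u*\nabla u*\nabla u,\qquad |\heat u|\leq4e .
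\end{equation}

We shall compare $u$ with the $4$-form
\[
v(t):=P_tu_0,\qquad t\in[0,\infty).
\]
By \eqref{eq:norm}, $\heat(1-|v|^2)=2|\nabla v|^2$. As $|u_0|=1$, Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
1-|v(t)|^2=2\int_0^tP_{t-s}\big(|\nabla v(s)|^2\big)\,ds .
\end{equation}
In particular, $|v|\leq1$.

\subsection{Bochner inequalities and regularity}\label{sec:regularity}

\begin{lemma}\label{lem:bochner}
There is a constant $B=B(g)>16$ such that
\[
\heat|\nabla v|^2\leq B\big(|\nabla v|^2+1\big)
\qquad\text{and}\qquad
\heat e\leq B(e^2+1).
\]
\end{lemma}

\begin{proof}
The Ricci identity gives $\heat\nabla\xi=\nabla\heat\xi+\mathrm{Rm}*\nabla\xi+\nabla\mathrm{Rm}*\xi$. If $|\xi|\leq1$, then \eqref{eq:norm} applied to $\nabla\xi$ yields
\[
\heat|\nabla\xi|^2\leq2|\nabla\heat\xi||\nabla\xi|-2|\nabla^2\xi|^2+C(g)\big(|\nabla\xi|^2+1\big).
\]
For $\xi=v$ the first term on the right vanishes. For $\xi=u$, by \eqref{eq:u}, it is at most $Ce^2+Ce|\nabla^2u|\leq C'e^2+2|\nabla^2u|^2$, and we conclude using $e\leq e^2+1$.
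\end{proof}

Every smooth $\Phi_0$ is the initial value of a unique smooth solution of \eqref{HF} for a short time \cite[Theorem~1]{LS}. We also recall the usual consequence of linear parabolic regularity.

\begin{lemma}\label{lem:regularity}
Let $0<s\leq t<\tau$. If $e\leq L$ on $M\times[t-s,t]$, then $|\nabla^ku(t)|\leq C(k,s,L,g)$ for every $k$. If $\tau<\infty$, then $e$ is unbounded on $M\times[\tau/2,\tau)$.
\end{lemma}

\begin{proof}
In local coordinates, \eqref{eq:u} says that each component of $u$ solves a scalar equation
\[
\partial_tu^\alpha-g^{ij}\partial_i\partial_ju^\alpha=F^\alpha(x,u,\partial u),
\]
with $F^\alpha$ smooth. The right-hand side is bounded in terms of $L$ and $g$. The interior $L^p$ estimates, with $p$ large, thus bound $u$ and $\partial u$ in a parabolic H\"older norm, and the interior Schauder estimates then bound all higher derivatives in turn; see \cite[Chapters~IV and~VII]{Lie} for these linear estimates. If $\tau<\infty$ and $e$ were bounded near $\tau$, all space and time derivatives of $u$ would be bounded near $\tau$. Then $\Phi(t)$ would converge smoothly to a $\Spin$-structure as $t\to\tau$, and restarting the flow there would contradict maximality.
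\end{proof}

\section{Entropy and long-time existence}

\subsection{Entropy and the linear heat flow}

The entropy enters only through the following statement about the linear equation.

\begin{lemma}[small entropy keeps $|v|$ close to $1$]\label{lem:linear}
Given $\eta,\sigma>0$, there is $\lambda_*=\lambda_*(g,\sigma,\eta)>0$ such that $\lambda(\Phi_0,\sigma)<\lambda_*$ implies
\begin{equation}\label{eq:small}
1-|v|^2\leq\eta\quad\text{on }M\times[0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(\Phi_0,\sigma)$ and $t_0=\min\{\sigma,1/B,\eta/12\}$. Since $e_0\leq2|T_{\Phi_0}|^2$, the definition \eqref{eq:entropy} gives
\begin{equation}\label{eq:Pe}
t\,P_te_0\leq2\lambda\qquad\text{for }0\leq t\leq\sigma .
\end{equation}

\emph{Times $t\leq t_0$.} By Lemma~\ref{lem:bochner} and the maximum principle, $|\nabla v(s)|^2+1\leq\exp(Bs)(P_se_0+1)$. Inserting this in \eqref{eq:duhamel} and using $P_{t-s}P_s=P_t$, we find
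\begin{equation}\label{eq:short}
1-|v(t)|^2\leq2t\exp(Bt)\,(P_te_0+1)\leq6(2\lambda+t)\leq12\lambda+\frac\eta2 .
\end{equation}

\emph{Times $t\geq t_0$.} Let $\mu$ be the least positive eigenvalue of $-\Delta$ on $4$-forms. Let $a_j$ be the coefficients of $u_0$ in an $L^2$-orthonormal eigenbasis, with eigenvalues $\mu_j\geq0$. For every $s\geq0$,
\[
\|v(s)-u_0\|_{L^2}^2=\sum_j\big(1-\exp(-\mu_js)\big)^2a_j^2
\leq\frac1\mu\sum_j\mu_ja_j^2
=\frac1\mu\int_Me_0
\leq\frac{2\lambda\Vol(M)}{\mu\sigma},
\]
where the last step uses $\int_Me_0=\int_MP_\sigma e_0$ and \eqref{eq:Pe}. The operator $P_{t_0}$ has a smooth kernel, so it is bounded from $L^2$ to $C^0$. Hence
\[
|v(t)-v(t_0)|=\big|P_{t_0}\big(v(t-t_0)-u_0\big)\big|\leq C\sqrt\lambda,\qquad C=C(g,\sigma,\eta).
\]
Since $|v|\leq1$, this and \eqref{eq:short} give
\[
1-|v(t)|^2\leq1-|v(t_0)|^2+2|v(t)-v(t_0)|\leq12\lambda+\frac\eta2+2C\sqrt\lambda .
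\]
It suffices to choose $\lambda_*$ with $12\lambda_*+2C\sqrt{\lambda_*}\leq\eta/2$.
\end{proof}

\subsection{A barrier for the torsion}

In the next two lemmas we assume that \eqref{eq:small} holds, with
\begin{equation}\label{eq:eta}
0<\eta\leq\frac1{16B}.
\end{equation}
Since $B>16$, this implies $\sqrt\eta<\frac1{16}$.

\begin{lemma}[barrier]\label{lem:barrier}
On $M\times[0,\tau)$, the function $h:=1-|v|^2-|u-v|^2$ satisfies
\[
0\leq h\leq\eta\qquad\text{and}\qquad\heat h\geq\tfrac12e .
\]
\end{lemma}

\begin{proof}
The bound $h\leq\eta$ is immediate from \eqref{eq:small}. Put $w=u-v$, so that $\heat w=\heat u$ and $e=|\nabla v+\nabla w|^2\leq2|\nabla v|^2+2|\nabla w|^2$. By \eqref{eq:norm} and \eqref{eq:u},
\[
\heat h=2|\nabla v|^2+2|\nabla w|^2-2\langle\heat u,w\rangle\geq(1-8|w|)\,e .
\]
Both $w$ and $h$ vanish at $t=0$. On any interval $[0,t_1]$ on which $|w|\leq\frac1{16}$, we have $\heat h\geq\frac12e\geq0$, and so $h\geq0$ by the maximum principle. But $h\geq0$ means that
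\[
|w|^2\leq1-|v|^2\leq\eta<\big(\tfrac1{16}\big)^2 .
\]
Thus there is no first time at which $\max_M|w|$ reaches $\frac1{16}$, and the inequalities hold on all of $[0,\tau)$.
\end{proof}

\begin{lemma}[torsion estimate]\label{lem:gradient}
On $M\times(0,\tau)$,
\begin{equation}\label{eq:gradient}
e\leq8\sqrt{B\eta}\,\Big(1+\frac1t\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta(t)=t/(1+t)$, so that $0\leq\theta\leq1$ and $\theta'\leq1$. Fix $t_1\in(0,\tau)$ and set
\[
K:=\max_{M\times[0,t_1]}\frac{\theta e}{h+\eta}.
\]
We may assume $K>0$, so the maximum is attained at a point with $t>0$. Let $z$ be the value of $\theta e$ at that point. Since $0\leq h\leq\eta$,
\begin{equation}\label{eq:z}
K\eta\leq z\leq2K\eta .
\end{equation}
The function $\theta e-K(h+\eta)$ attains its maximum, zero, at the same point. There, by Lemmas~\ref{lem:bochner} and~\ref{lem:barrier},
\[
0\leq\theta\,\heat\big(\theta e-K(h+\eta)\big)
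\leq z+B(z^2+1)-\frac{Kz}2
\leq2B(z^2+1)-\frac{z^2}{4\eta},
\]
where the last step uses $z\leq B(z^2+1)$ and \eqref{eq:z}. By \eqref{eq:eta}, it follows that $z^2\leq8B\eta(z^2+1)\leq\frac12z^2+8B\eta$, that is, $z\leq4\sqrt{B\eta}$. Consequently, everywhere on $M\times[0,t_1]$,
\[
\theta e\leq K(h+\eta)\leq2K\eta\leq2z\leq8\sqrt{B\eta}.
\]
As $t_1$ was arbitrary, this proves \eqref{eq:gradient}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Given $\varepsilon,\sigma>0$, choose $\eta$ satisfying \eqref{eq:eta} and $16\sqrt{B\eta}<\varepsilon^2$, and let $\lambda_\varepsilon:=\lambda_*(g,\sigma,\eta)$ be given by Lemma~\ref{lem:linear}. If $\lambda(\Phi_0,\sigma)<\lambda_\varepsilon$, then \eqref{eq:small} holds, so Lemmas~\ref{lem:barrier} and~\ref{lem:gradient} apply.

\medskip
\emph{Long-time existence and estimates.} By \eqref{eq:gradient} and Lemma~\ref{lem:regularity}, $\tau=\infty$. Since $|T|^2\leq e$, the first bound in \eqref{eq:main} follows from \eqref{eq:gradient} and the choice of $\eta$. By \eqref{eq:eta} and \eqref{eq:gradient}, we also have $e\leq6$ for $t\geq\frac12$. Lemma~\ref{lem:regularity}, with $s=\frac12$, then gives
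\begin{equation}\label{eq:Ck}
|\nabla^ku(t)|\leq C(k,g)\qquad\text{for all }t\geq1\text{ and }k\geq0 .
\end{equation}
As $T=u*\nabla u$, this yields the second bound in \eqref{eq:main}, with $C_k$ depending only on $k$ and $(M,g)$.

\medskip
\emph{Convergence.} Integrating $e\leq2\heat h$ over $M\times[0,t]$, we obtain
\[
\int_0^t\!\!\int_Me\leq2\int_Mh(t)\leq2\eta\Vol(M)\qquad\text{for every }t .
\]
Hence $\int_Me(t_j)\to0$ along some sequence $t_j\to\infty$. By \eqref{eq:Ck} and the Arzel\`a--Ascoli theorem, we may assume that $u(t_j)$ converges smoothly to a $4$-form $u_\infty$. Then $\nabla u_\infty=0$, so $\Phi_\infty:=\sqrt{336}\,u_\infty$ is a torsion-free $\Spin$-structure inducing $g$.

Because $u_\infty$ is parallel, \eqref{eq:norm} and \eqref{eq:u} give
\[
\heat|u-u_\infty|^2\leq-2\big(1-4|u-u_\infty|\big)\,e .
\]
By the maximum principle, once $\max_M|u(t)-u_\infty|$ is less than $\frac14$, it stays so and is non-increasing. It tends to $0$ along $t_j$, and therefore as $t\to\infty$. In view of \eqref{eq:Ck}, the convergence is smooth. This proves (i).

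\medskip
\emph{Small torsion.} The heat kernel has unit mass, so $\lambda(\Phi_0,1)\leq\max_M|T_{\Phi_0}|^2$. Thus (ii) follows from (i), with $\varepsilon(\delta,g):=\lambda_\delta(g,1)^{1/2}$. \qed

\begin{remark}
For $0<s\leq1$ the heat kernel is bounded on $M\times M\times[s,1]$, so
\[
\lambda(\Phi_0,1)\leq\max\big\{s\,\|T_{\Phi_0}\|_{L^\infty}^2,\ C(g,s)\,\|T_{\Phi_0}\|_{L^2}^2\big\}.
\]
Hence Theorem~\ref{thm:main} applies whenever $|T_{\Phi_0}|\leq\kappa$ and $\|T_{\Phi_0}\|_{L^2}$ is small in terms of $\kappa$ and $g$. This recovers the $\Spin$ case of the small energy theorem of \cite{FLMS}.
\end{remark}

\end{document}
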